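\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\GIR}{\operatorname{GIR}}
\newcommand{\GPR}{\operatorname{GPR}}
\newcommand{\LB}{\operatorname{Lip}_{\rm Berk}}
\newcommand{\BP}{{\mathbf P}^1_K}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tk}{{\widetilde{k}}}
\newcommand{\vv}{{\vec{v}}}
\newcommand{\vw}{{\vec{w}}}

\begin{document}
\title[The Berkovich Lipschitz Constant]{Optimal Bounds and an Exact Formula for the Berkovich Lipschitz Constant}
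\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite formula for the Lipschitz constant of a nonarchimedean rational function on the Berkovich
projective line. We find the optimal upper and lower bounds for this constant in terms of the degree and the
resultant, and the optimal upper bound in terms of the degree, the Gauss Image radius and the Ball-Mapping radius.
We also compute the Ball-Mapping radius, solving a problem of Rumely and Winburn.
\end{abstract}

\maketitle

Throughout, $K$ is an algebraically closed field, complete for a nontrivial nonarchimedean absolute value,
with valuation ring $\cO$ and residue field $\tk$. Both characteristics are arbitrary.
A rational function $\varphi \in K(z)$ of degree $d \ge 1$ acts on the Berkovich projective line $\BP$.
We study its Lipschitz constant
\[
\LB(\varphi) \ = \ \sup_{x \ne y} \frac{d(\varphi(x),\varphi(y))}{d(x,y)}
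\]
for the metric $d(x,y)$ of Favre and Rivera-Letelier, which enters their quantitative equidistribution
theorem \cite{FRL}.

The corresponding constant $\Lip_{\PP^1(K)}(\varphi)$ for the spherical metric on classical points is well understood.
Let $|\Res(\varphi)| \le 1$ be the absolute value of the resultant of a normalized homogeneous representation of $\varphi$.
Kawaguchi and Silverman \cite{KS} bounded $\Lip_{\PP^1(K)}(\varphi)$ in terms of $|\Res(\varphi)|$, and
Rumely and Winburn (\cite{RW}, Theorem 0.3) found it exactly: it is $1/\GPR(\varphi)$, where $\GPR(\varphi)$ is the
least diameter $\diam_G(\xi)$ of a preimage $\xi$ of the Gauss point $\zeta_G$.

On $\BP$, Rumely and Winburn found the constant when $d = 1$, and gave two upper bounds in general. Let
$G_0 = \GIR(\varphi) = \diam_G(\varphi(\zeta_G))$ be the \emph{Gauss Image radius}. Let $B_0 = B_0(\varphi)$ be the
\emph{Ball-Mapping radius}, the supremum of those $r \in (0,1]$ for which no open ball $\cB(\alpha,r)^-$ is mapped onto $\BP$.
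With $R = |\Res(\varphi)|$, their bounds (\cite{RW}, Theorems 0.1 and 0.2) are
\begin{align}
\LB(\varphi) \ &\le \ \max\Big( \frac{1}{R^d} \, , \ \frac{d}{R} \Big) \ , \label{RW1} \\
\LB(\varphi) \ &\le \ \max\Big( \frac{1}{G_0 B_0^d} \, , \ \frac{d}{G_0^{1/d} B_0} \Big) \ . \label{RW2}
\end{align}
We know of no later improvement of either. Here we replace both by optimal bounds, and we compute
$\LB(\varphi)$ itself.

\begin{theorem} \label{ResThm}
Suppose $\varphi \in K(z)$ has degree $d \ge 2$, and put $R = |\Res(\varphi)|$. Then
\begin{equation} \label{ResBound}
\max\Big( 2R^{1/d} \, , \ \frac{2^{(d-1)/(2d)}}{R^{1/d^2}} \Big) \ \le \ \LB(\varphi) \ \le \
\max\Big( \frac{1}{R} \, , \ \frac{d}{R^{1/d^2}} \Big) \ .
\end{equation}
For every $d \ge 2$ and every $R \in |K^\times| \cap (0,1]$, the left side is the infimum, and the right side is the maximum,
of $\LB(\varphi)$ over the functions with these invariants.
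\end{theorem}

Thus the exponents $d$ and $1$ in \eqref{RW1} drop to $1$ and $1/d^2$. In particular, once $R \le d^{-d^2/(d^2-1)}$,
the bound $1/R$, proved in \cite{RW} for classical points, holds on all of $\BP$.
The optimal form of \eqref{RW2} has three terms.

\begin{theorem} \label{GeomThm}
Suppose $\varphi \in K(z)$ has degree $d \ge 2$, and put $G_0 = \GIR(\varphi)$, $B_0 = B_0(\varphi)$. Then
\begin{equation} \label{GeomBound}
\LB(\varphi) \le \max\bigg( \frac{1}{G_0B_0^d} \, , \ \frac{d-1}{(G_0B_0^d)^{\frac{1}{d-1}}} \, , \
\frac{d}{\max\big(G_0, (G_0B_0^{d-1})^{\frac1d}\big)} \bigg) .
\end{equation}
For every $d \ge 2$ and all $G_0, B_0 \in |K^\times| \cap (0,1]$, equality holds for some function with these invariants.
\end{theorem}

This is strictly smaller than \eqref{RW2} whenever $B_0 < 1$ and the second term of \eqref{RW2} exceeds the first.
The gain is at most a factor $d/(d-1)$, as the examples in \cite{RW} already show.
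To go further one needs more information than $(d,G_0,B_0)$, and our main result gives an equality in place of the bound.

To state it, write $\varphi = f/g$ with $f,g \in K[z]$ coprime, and define $W_1, \ldots, W_d \in K[z]$ by
\begin{equation} \label{WDef}
f(z+w)g(z) - f(z)g(z+w) \ = \ \sum_{k=1}^d W_k(z) \, w^k \ .
\end{equation}
Thus $W_1$ is the Wronskian. Let $S \subset \PP^1(K)$ consist of $\infty$ and the roots of the nonzero
polynomials among $f, g, W_1, \ldots, W_d$. Writing $\vee_G$ for the join relative to $\zeta_G$, put
\[
V \ = \ \{\zeta_G\} \ \cup \ \varphi^{-1}(\{\zeta_G\}) \ \cup \ \{ \alpha \vee_G \beta : \alpha, \beta \in S, \ \alpha \ne \beta \} \ .
\]
This is a finite set of type II points. At such a point $x$, let $\mu(x)$ be the largest ramification index of the
tangent map of $\varphi$.

Next, given $\alpha \in \PP^1(K)$, pick any $\gamma \in \GL_2(\cO)$ with $\gamma(0) = \alpha$, and write
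$\varphi(\gamma(z)) = \big(\sum_{i=0}^d a_i z^i\big)/\big(\sum_{i=0}^d b_i z^i\big)$. For $0 < r \le 1$, put
\begin{equation} \label{hDef}
\Delta_{ij}(\alpha) = |a_ib_j - a_jb_i| \ , \qquad
h_\alpha(r) = \frac{\max_{i<j} \Delta_{ij}(\alpha) \, r^{i+j}}{\max_i \, \max(|a_i|,|b_i|)^2 \, r^{2i}} \ .
\end{equation}
The function $h_\alpha$ is piecewise monomial. Let $L_\alpha$ be the largest absolute value of its one-sided
derivatives at $r = 1$ and at its finitely many break points.

\begin{theorem} \label{ExactThm}
For every $\varphi \in K(z)$ of degree $d \ge 1$,
\[
\LB(\varphi) \ = \ \max_{x \in V} \ \mu(x) \cdot \frac{\diam_G(\varphi(x))}{\diam_G(x)} \ = \ \max_{\alpha \in S} L_\alpha \ .
\]
If $\tk$ has characteristic $0$ or characteristic $p > d$, one may omit $W_2, \ldots, W_d$ from the definition of $S$.
\end{theorem}

The same minors settle the problem of determining $B_0(\varphi)$, raised in the introduction to \cite{RW}.

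\begin{theorem} \label{BallThm}
For every $\varphi \in K(z)$ of degree $d \ge 1$, the radius $B_0(\varphi)$ is the minimum of $1$ and the numbers
\begin{equation} \label{BallNumbers}
\max\bigg( \Big(\frac{\Delta_{0i}(\alpha)}{\Delta_{ij}(\alpha)}\Big)^{1/j} , \
           \Big(\frac{\Delta_{0j}(\alpha)}{\Delta_{ij}(\alpha)}\Big)^{1/i} \bigg) \ ,
\end{equation}
where $\alpha$ runs over the zeros of $\varphi$ in $\PP^1(K)$, and $1 \le i < j \le d$ with $\Delta_{ij}(\alpha) \ne 0$.
\end{theorem}

As in \cite{RW}, we reduce to differentiating $\diam_G \circ \, \varphi$ along paths issuing from $\zeta_G$.
We control the derivative by counting preimages of $\zeta_G$, using the directional and surplus multiplicities
of Rivera-Letelier \cite{RL} and Faber \cite{Fab}. The underlying principle is that strong expansion at a point of
multiplicity $k$ forces $k$ preimages of $\zeta_G$ into a small ball. It also gives
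$\LB(\varphi) \le d \cdot \Lip_{\PP^1(K)}(\varphi)$.

Section 1 collects the background we use, and \S2 contains the counting lemmas. In \S3 we introduce higher Gauss
Pre-Image radii, compare them with $R$, $G_0$ and $B_0$, and prove Theorem \ref{BallThm}. The inequalities
\eqref{ResBound}, \eqref{GeomBound} and Theorem \ref{ExactThm} are proved in \S4. The examples in \S5 establish the
optimality assertions.

\section{Multiplicities on the Berkovich Projective Line}

Our notation follows \cite{RW} and \cite{BR}, except that logarithms are natural. The point of $\BP$ attached to the disc
$D(a,r)$ is $\zeta_{a,r}$, and $\zeta_G = \zeta_{0,1}$. The open and closed Berkovich discs are $\cD(a,r)^-$ and $\cD(a,r)$.
The logarithmic path distance is $\rho$, and $\diam_G(x) = e^{-\rho(\zeta_G,x)}$.
The paths $[x,\zeta_G]$ and $[y,\zeta_G]$ first meet at $x \vee_G y$, and
\[
d(x,y) \ = \ 2\diam_G(x \vee_G y) - \diam_G(x) - \diam_G(y) \ .
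\]
For classical points, $\diam_G(\alpha \vee_G \beta)$ is the spherical distance $\|\alpha,\beta\|$. All these quantities are
$\GL_2(\cO)$-invariant. The metric $d(x,y)$ is additive along segments. On a \emph{radial} segment, meaning one
contained in some $[x,\zeta_G]$, it is the absolute difference of the diameters.

Each direction $\vv \in T_x$ determines a component $\cB_x(\vv)^-$ of $\BP \setminus \{x\}$. For $\alpha \in \PP^1(K)$
and $0 < r \le 1$, let $Q_{\alpha,r}$ be the point of $[\alpha,\zeta_G]$ with diameter $r$, and let $\cB(\alpha,r)^-$ be the
component of $\BP \setminus \{Q_{\alpha,r}\}$ containing $\alpha$.

Fix $\varphi$ of degree $d \ge 1$. It is continuous for $d(x,y)$ and preserves the types of points.
Write $\deg_\varphi(x)$ for its local degree, $\varphi_* : T_x \to T_{\varphi(x)}$ for its tangent map,
and $m(x,\vv) \ge 1$ for its directional multiplicity. Preimages are always counted with their local degrees, so that
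each point has $d$ of them. We use the following known facts.

\smallskip
(M1) (\cite{RL}, \S4; \cite{BR}, \S9.1 and Theorem 9.33.) If $x$ is not classical and $\vv \in T_x$, then $\varphi$ maps a
short segment leaving $x$ in the direction $\vv$ homeomorphically onto a segment leaving $\varphi(x)$ in the direction
$\varphi_*\vv$, and multiplies $\rho$ on it by $m(x,\vv)$. Every segment in $\BP$ can be cut into finitely many pieces, on
each of which $\varphi$ is injective and multiplies $\rho$ by a constant.

\smallskip
(M2) (\cite{BR}, \S9.1.) The function $\deg_\varphi$ is upper semicontinuous, and $\varphi$ is locally injective where
$\deg_\varphi = 1$. For each $\vw \in T_{\varphi(x)}$ one has $\sum_{\varphi_*\vv = \vw} m(x,\vv) = \deg_\varphi(x)$.
If $x$ has type II, then $\varphi_*$ is a rational function over $\tk$ of degree $\deg_\varphi(x)$, whose ramification
indices are the $m(x,\vv)$.

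\smallskip
(M3) (\cite{Fab}, Proposition 3.10.) For each ball $\cB = \cB_x(\vv)^-$ there is an integer $s \ge 0$, its
\emph{surplus multiplicity}, such that points of $\cB' = \cB_{\varphi(x)}(\varphi_*\vv)^-$ have $s + m(x,\vv)$ preimages in $\cB$
and all other points have $s$. Thus $\varphi(\cB) = \cB'$ if $s = 0$, and $\varphi(\cB) = \BP$ if $s > 0$.

\begin{definition}
For $x$ of type II or III, put
\[
\mu(x) \ = \ \max_{\vv \in T_x} m(x,\vv) \ , \qquad \lambda(x) \ = \ \frac{\diam_G(\varphi(x))}{\diam_G(x)} \ .
\]
Let $\xi_1, \ldots, \xi_d$ be the preimages of $\zeta_G$, repeated according to their local degrees.
\end{definition}

By (M2), $\mu(x) \le \deg_\varphi(x)$. Moreover
\begin{equation} \label{MuTwo}
\deg_\varphi(x) \ge 2 \quad \Longrightarrow \quad \mu(x) \ge 2 \ .
\end{equation}
For type II this holds because a rational function of degree at least $2$ over $\tk$ ramifies somewhere.
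For type III it holds because $\varphi_*$ is a bijection.

Finally we quote two formulas (\cite{RW}, Propositions 4.3 and 4.4). Write $\varphi = f/g$ with
$f = \sum_{i=0}^d a_iz^i$ and $g = \sum_{i=0}^d b_iz^i$, normalized so that the Gauss norms satisfy $\max(|f|,|g|) = 1$.
Let $\alpha_1, \ldots, \alpha_d$ and $\beta_1, \ldots, \beta_d$ be the zeros and poles of $\varphi$ in $\PP^1(K)$. Then
\begin{align}
\GIR(\varphi) \ &= \ \max_{i<j} |a_ib_j - a_jb_i| \ , \label{GIRFormula} \\
|\Res(\varphi)| \ &= \ |f|^d \, |g|^d \prod_{i,j} \|\alpha_i,\beta_j\| \ . \label{ResFormula}
\end{align}
We will also use the inequality $\GIR(\varphi) \ge |\Res(\varphi)|^{1/d}$ (\cite{RW}, Corollary 4.5).

\section{Lemmas on Radial Paths}

Fix $\alpha \in \PP^1(K)$, and parametrize the path from $\zeta_G$ to $\alpha$ by $\rho$-length. For $t \ge 0$ put
\[
x_t = Q_{\alpha,e^{-t}} \ , \qquad \cB_t = \cB(\alpha,e^{-t})^- \ , \qquad \ell(t) = \rho(\zeta_G,\varphi(x_t)) \ ,
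\]
so that $\lambda(x_t) = e^{t-\ell(t)}$. Let $m_t$ be the multiplicity at $x_t$ in the direction of $\alpha$, let $s_t$ be the
surplus multiplicity of $\cB_t$, and let $n_t$ be the number of indices $i$ with $\xi_i \in \cB_t$. By (M1), $\ell$ is
continuous and piecewise affine, with finitely many pieces. We write $\ell'$ for its right derivative.
Every point of type II or III is $x_t$ for some $\alpha$ and $t$.

\begin{lemma} \label{RayLemma}
The integers $s_t$, $s_t + m_t$ and $n_t$ are nonincreasing in $t$, and are at most $d$.
If $t > \log(1/B_0(\varphi))$, then $s_t = 0$. For each $t \ge 0$, exactly one of the following holds:
\begin{enumerate}
\item[(a)] $n_t = s_t$ and $\ell'(t) = m_t$;
\item[(b)] $n_t = s_t + m_t$ and $\ell'(t) = -m_t$.
\end{enumerate}
In both cases $\ell'(t) = s_t + (s_t + m_t) - 2n_t$.
\end{lemma}

\begin{proof}
By (M3), $s_t$ and $s_t + m_t$ are the least and the greatest number of preimages that a point has in $\cB_t$.
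The balls $\cB_t$ shrink as $t$ grows, which gives the first assertion. The second follows from the definition of $B_0(\varphi)$.

Let $\vw$ be the image under $\varphi_*$ of the direction of $\alpha$ at $x_t$. As $t$ increases, $\varphi(x_t)$ moves
in the direction $\vw$ with speed $m_t$. It approaches $\zeta_G$ if $\zeta_G \in \cB_{\varphi(x_t)}(\vw)^-$, and recedes from
$\zeta_G$ otherwise. By (M3), $n_t = s_t + m_t$ in the first case and $n_t = s_t$ in the second.
\end{proof}

The next lemma combines the reduction in (\cite{RW}, \S2) with \eqref{GIRFormula}.

\begin{lemma} \label{LocalLemma}
For $\alpha \in \PP^1(K)$ one has $h_\alpha(r) = \diam_G(\varphi(Q_{\alpha,r}))$ and $L_\alpha = \sup_{t \ge 0} m_t \lambda(x_t)$.
Furthermore, with $x$ running over the points of types {\rm II} and {\rm III},
\[
\LB(\varphi) \ = \ \sup_{x} \ \mu(x)\lambda(x) \ = \ \sup_{\alpha \in \PP^1(K)} L_\alpha \ .
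\]
\end{lemma}

\begin{proof}
For $r = |u|$ with $u \in K^\times$, the formula for $h_\alpha(r)$ is \eqref{GIRFormula} applied to $\varphi(\gamma(uz))$, after
normalizing. It follows for all $r$ by continuity. Hence $h_\alpha(e^{-t}) = e^{-\ell(t)}$. By (M1), the one-sided
derivatives of $h_\alpha$ at $e^{-t}$ have absolute values $m(x_t,\vv)\lambda(x_t)$, where $\vv$ runs over the directions
at $x_t$ along $[\alpha,\zeta_G]$. On each monomial piece $|h_\alpha'|$ is monotonic, and on the piece adjacent to $0$ it is
nondecreasing, since there $h_\alpha(r) = Cr^m$ with $m \ge 1$. So $L_\alpha = \sup |h_\alpha'| = \sup_t m_t\lambda(x_t)$.

Let $x$ have type II or III, and let $\vv \in T_x$. A short segment leaving $x$ in the direction $\vv$ is radial, and so is its
image. By (M1), $d(\varphi(x),\varphi(y))/d(x,y)$ tends to $m(x,\vv)\lambda(x)$ as $y \to x$ along it. Therefore
$\LB(\varphi) \ge \sup_x \mu(x)\lambda(x) \ge \sup_\alpha L_\alpha$.

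Conversely, take a segment with type II endpoints. Cut it at its point nearest $\zeta_G$, then as in (M1), and then cut each
piece at the point whose image is nearest $\zeta_G$. Each resulting piece $[x,y]$ lies in some $[\alpha,\zeta_G]$ and has radial
image, so $d(\varphi(x),\varphi(y)) \le L_\alpha \, d(x,y)$. Adding these inequalities shows that $\sup_\alpha L_\alpha$ is a
Lipschitz bound on type II points. These points are dense, so it is a Lipschitz bound on $\BP$.
\end{proof}

\section{The Higher Pre-Image Radii and the Ball-Mapping Radius}

\begin{definition}
For a nonempty set $I \subset \{1,\ldots,d\}$, let $\xi_I$ be the join, relative to $\zeta_G$, of the $\xi_i$ with $i \in I$.
For $1 \le k \le d$, the \emph{$k$-th Gauss Pre-Image radius} is
\[
\GPR_k(\varphi) \ = \ \min_{\#I = k} \ \diam_G(\xi_I) \ .
\]
\end{definition}

Thus $\GPR(\varphi) = \GPR_1(\varphi) \le \cdots \le \GPR_d(\varphi) \le 1$.

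\begin{proposition} \label{ClusterProp}
If $x$ has type {\rm II} or {\rm III} and $\deg_\varphi(x) \ge k$, then $\lambda(x) \le 1/\GPR_k(\varphi)$. Consequently
\begin{equation} \label{ClusterBound}
\LB(\varphi) \ \le \ \max_{1 \le k \le d} \frac{k}{\GPR_k(\varphi)} \ \le \ d \cdot \Lip_{\PP^1(K)}(\varphi) \ .
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau = \log(1/\GPR_k(\varphi))$, and choose $\alpha$ and $T$ with $x = x_T$. We must show that $T - \ell(T) \le \tau$.
This is clear if $T \le \tau$, so suppose $T > \tau$ and let $\tau \le t < T$.

A join of points of $\cB_t$ lies in $\cB_t$, and so has diameter less than $e^{-t} \le \GPR_k(\varphi)$. Hence $n_t < k$.
On the other hand $x \in \cB_t$, so $\varphi(x)$ has at least $k$ preimages in $\cB_t$, and $s_t + m_t \ge k$.
This excludes case (b) of Lemma \ref{RayLemma}, so $\ell'(t) \ge 1$. Integrating gives $\ell(T) \ge T - \tau$, as required.

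Taking $k = \mu(x)$ and applying Lemma \ref{LocalLemma} gives the first inequality in \eqref{ClusterBound}.
The second holds because $\Lip_{\PP^1(K)}(\varphi) = 1/\GPR_1(\varphi)$.
\end{proof}

We now bound the radii $\GPR_k(\varphi)$ from below, first by the geometric invariants.

\begin{proposition} \label{GeomProp}
Put $G_0 = \GIR(\varphi)$ and $B_0 = B_0(\varphi)$. Then $\GPR_k(\varphi)^k \ge G_0B_0^d$ for $1 \le k \le d$, and
\[
\GPR_d(\varphi) \ \ge \ \max\big( G_0 \, , \ (G_0B_0^{d-1})^{1/d} \big) \ .
\]
\end{proposition}

\begin{proof}
Put $\tau = \log(1/\GPR_k(\varphi))$ and $\sigma = \log(1/B_0)$. Choose $I$ realizing $\GPR_k(\varphi)$, and choose $\alpha$
with $x_\tau = \xi_I$. Then $n_t \ge k$ for $0 \le t < \tau$. We apply Lemma \ref{RayLemma} to these $t$.

In case (a), $s_t \ge k$, so $\ell'(t) = m_t \le d-k$. In case (b), $\ell'(t) \le -1$. If $t > \sigma$ then $s_t = 0$, so
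case (b) holds and $\ell'(t) = -n_t \le -k$. Thus $\ell'(t) + k$ is at most $d$ for $t \le \sigma$, and at most $0$ for $t > \sigma$.
Since $\ell(0) = \log(1/G_0)$,
\[
0 \ \le \ \ell(\tau) \ \le \ \log(1/G_0) + d\sigma - k\tau \ .
\]
This is the first assertion.

When $k = d$, case (a) cannot occur, since $m_t \ge 1$. So $\ell'(t) \le -1$ on $[0,\tau)$, which gives $\tau \le \log(1/G_0)$.
Also $\ell'(t) + d$ is now at most $d-1$ for $t \le \sigma$, which gives $d\tau \le \log(1/G_0) + (d-1)\sigma$.
\end{proof}

For the comparison with the resultant, we write $-\log|\Res(\varphi)|$ as the energy of the preimages of $\zeta_G$.
Potential-theoretic formulas of this kind are known; compare DeMarco \cite{DeM} over $\mathbb C$, and Okuyama \cite{Oku} for
Rumely's resultant function. The form we need follows quickly from \eqref{ResFormula}.

\begin{proposition} \label{ResProp}
One has
\[
|\Res(\varphi)| \ = \ \prod_{i,j=1}^d \diam_G(\xi_i \vee_G \xi_j) \ .
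\]
In particular $\GPR_k(\varphi)^{k^2} \ge |\Res(\varphi)|$ for $1 \le k \le d$.
\end{proposition}

\begin{proof}
Let $\Gamma = \bigcup_i [\xi_i,\zeta_G]$. Call $\vw \in T_{\zeta_G}$ exceptional if $\varphi(\zeta_G) \in \cB_{\zeta_G}(\vw)^-$, or if
$\vw = \varphi_*\vv$ for a direction $\vv$ along $\Gamma$ at some $\xi_i$. There are finitely many exceptional directions.
Post-composition by $\GL_2(\cO)$ changes neither the $\xi_i$ nor $|\Res(\varphi)|$, so we may assume that the directions
$\vw_0$ and $\vw_\infty$ of $0$ and $\infty$ are not exceptional. Then the coordinate $z$ has absolute value $1$ at
$\varphi(\zeta_G)$, so $|f| = |g| = 1$ in \eqref{ResFormula}.

Let $\xi$ be one of the $\xi_i$, and let $\vv \in T_\xi$ satisfy $\varphi_*\vv = \vw_0$. The ball $\cB_\xi(\vv)^-$ is a component of
$\BP \setminus \Gamma$. It contains no preimage of $\zeta_G$, so its surplus multiplicity is $0$, and it contains exactly
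$m(\xi,\vv)$ zeros and no poles. By (M2), the balls of this kind at $\xi$ contain $\deg_\varphi(\xi)$ zeros in all.
As $\xi$ varies, this accounts for every zero. The same argument applies to the poles.

We can therefore number the zeros and poles so that $\alpha_i$ and $\beta_i$ lie in components of $\BP \setminus \Gamma$ attached
at $\xi_i$, and no component contains both a zero and a pole. Hence $\alpha_i \vee_G \beta_j = \xi_i \vee_G \xi_j$ for all $i,j$,
and \eqref{ResFormula} gives the product formula.

If $I$ realizes $\GPR_k(\varphi)$, the $k^2$ factors with $i,j \in I$ are at most $\GPR_k(\varphi)$, and the others are at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BallThm}]
Let $\alpha \in \PP^1(K)$ and $r \in |K^\times| \cap (0,1]$, and write $\Delta_{ij} = \Delta_{ij}(\alpha)$. We claim that
$\varphi(\cB(\alpha,r)^-) \ne \BP$ if and only if
\begin{equation} \label{Criterion}
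\Delta_{ij} \, r^{i+j} \ \le \ \max\big(\Delta_{0i} \, r^i, \ \Delta_{0j} \, r^j\big) \qquad \text{for all } 1 \le i < j \le d \ .
\end{equation}
Replacing $\varphi$ by $\varphi(\gamma(uz))$ with $|u| = r$, we may assume that $\alpha = 0$, $r = 1$ and $\gamma$ is the identity.
Post-composition by $\GL_2(K)$ multiplies all the $\Delta_{ij}$ by one constant, and so affects neither condition.
Hence we may also assume that $\varphi(\zeta_G) = \zeta_G$ and that $\varphi = f/g$ is normalized. By \eqref{GIRFormula},
$\max \Delta_{ij} = 1$, which means that the reductions of $f$ and $g$ are linearly independent over $\tk$.
Put $c_i = (a_i,b_i) \in \cO^2$.

Suppose $\max(|a_0|,|b_0|) = 1$. Then $f$ or $g$ has no root in $D(0,1)^-$, so $\varphi(\cB(0,1)^-)$ omits $0$ or $\infty$.
Also \eqref{Criterion} holds, by the identity
\[
\det(c_i,c_j) \, c_0 \ = \ \det(c_0,c_j) \, c_i - \det(c_0,c_i) \, c_j \ .
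\]
Suppose $\max(|a_0|,|b_0|) < 1$. Whenever $\max(|A|,|B|) = 1$, the reduction of $Af + Bg$ is nonzero and vanishes at $0$, so
$Af + Bg$ has a root in $D(0,1)^-$. Thus $\varphi(\cB(0,1)^-)$ contains $\PP^1(K)$, and by (M3) it is $\BP$.
In this case every $\Delta_{0k} < 1$, so $\Delta_{ij} = 1$ for some $1 \le i < j$, and \eqref{Criterion} fails. This proves the claim.

A ball of radius $r$ which is mapped onto $\BP$ contains a zero $\alpha$ of $\varphi$, and then equals $\cB(\alpha,r)^-$.
So no such ball exists precisely when \eqref{Criterion} holds at every zero, that is, when $r$ is at most each of the
numbers \eqref{BallNumbers}. Since $|K^\times|$ is dense in $(0,\infty)$, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{ResThm}, \ref{GeomThm}, and \ref{ExactThm}}

If $H \ge 1$ and $c > 0$, then $\log k + k^{-c}\log H$ is a convex function of $\log k$. Hence
\begin{equation} \label{Convex}
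\max_{1 \le k \le n} \ k \, H^{1/k^c} \ = \ \max\big(H, \ n \, H^{1/n^c}\big) \ .
\end{equation}
The case $c = 1$ is used in (\cite{RW}, \S5).

\begin{proof}[Proof of the inequalities in Theorem \ref{ResThm}]
Put $L = \LB(\varphi)$. Propositions \ref{ClusterProp} and \ref{ResProp} give $L \le \max_k k R^{-1/k^2}$.
The upper bound follows from \eqref{Convex} with $c = 2$ and $n = d$.

For the lower bound, note first that $L \ge \lambda(\xi_i) = 1/\diam_G(\xi_i)$ for each $i$. We claim that
\begin{equation} \label{Separation}
\diam_G(\xi_i \vee_G \xi_j) \ \ge \ \sqrt{2}/L \qquad \text{for } i \ne j \ .
\end{equation}
Call $x$ ramified if $\deg_\varphi(x) \ge 2$. The segment $[\xi_i,\xi_j]$ contains a ramified point. This is clear if
$\xi_i = \xi_j$. If $\xi_i \ne \xi_j$ and there were no ramified point, $\varphi$ would be locally injective on the segment,
hence injective because $\BP$ is a tree; but $\varphi(\xi_i) = \varphi(\xi_j)$.

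After interchanging $i$ and $j$ if necessary, $[\xi_i, \xi_i \vee_G \xi_j]$ contains a ramified point. Let $P$ be the one nearest
$\xi_i$, which exists by semicontinuity. On $[\xi_i,P]$ the map $\varphi$ preserves $\rho$-length, so
$\rho(\zeta_G,\varphi(P)) \le \rho(\xi_i,P)$. Equivalently, $\diam_G(\varphi(P)) \ge \diam_G(\xi_i)/\diam_G(P)$.
By \eqref{MuTwo} and Lemma \ref{LocalLemma},
\[
L \ \ge \ 2\lambda(P) \ \ge \ \frac{2\diam_G(\xi_i)}{\diam_G(P)^2} \ \ge \ \frac{2}{L \cdot \diam_G(\xi_i \vee_G \xi_j)^2} \ .
\]
This proves \eqref{Separation}. Proposition \ref{ResProp} now gives $R \ge L^{-d}(\sqrt2/L)^{d(d-1)}$, that is,
$L \ge 2^{(d-1)/(2d)}R^{-1/d^2}$.

Finally, let $P'$ be the ramified point of $[\zeta_G,P]$ nearest $\zeta_G$. In the same way
$\rho(\varphi(\zeta_G),\varphi(P')) \le \rho(\zeta_G,P')$, so $\diam_G(\varphi(P')) \ge \GIR(\varphi)\diam_G(P')$. Hence
$L \ge 2\lambda(P') \ge 2\GIR(\varphi) \ge 2R^{1/d}$.
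\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{GeomThm}]
Insert Proposition \ref{GeomProp} in \eqref{ClusterBound}. The term with $k = d$ is at most the third term of \eqref{GeomBound}.
Each term with $k \le d-1$ is at most $kH^{1/k}$, where $H = 1/(G_0B_0^d)$. By \eqref{Convex} with $c = 1$ and $n = d-1$,
this is at most the larger of the first two terms of \eqref{GeomBound}.
\end{proof}

For Theorem \ref{ExactThm}, we first show that nothing is lost by ignoring the directions which avoid $S$.

\begin{lemma} \label{GenericLemma}
Let $P$ have type {\rm II}, and let $\vv \in T_P$ be such that $\cB = \cB_P(\vv)^-$ is disjoint from $S$.
Then $\cB$ contains no $\xi_i$, and $m(P,\vv) \le m(P,\vv\,')$ for every $\vv\,' \in T_P$.
If $\tk$ has characteristic $0$ or $p > d$, this remains true when $W_2, \ldots, W_d$ are omitted from the definition of $S$.
\end{lemma}

\begin{proof}
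The image $\varphi(\cB)$ omits $0$ and $\infty$. So $\cB$ has surplus multiplicity $0$, and $\varphi(\cB)$ is a ball.
The complement of this ball is connected and contains $0$ and $\infty$, hence contains $\zeta_G$. This proves the first assertion.

Write $P = \zeta_{c,r}$. Since $\infty \notin \cB$, we have $\cB = \cD(a,r)^-$ for some $a \in D(c,r)$. By (M3), $m = m(P,\vv)$ is the
number of solutions of $\varphi(z) = \varphi(a)$ in $D(a,r)^-$. By \eqref{WDef}, it is the number of roots of
$\sum_k W_k(a)w^k$ with $|w| < r$. This is the least $k$ for which $|W_k(a)|r^k$ is maximal.
Each nonzero $W_k$ has no root in $D(a,r)^-$, so $|W_k(a)| = \sup_{z \in D(c,r)} |W_k(z)|$.

It follows that $m$ is the same for all directions at $P$ which avoid $S$, and these are all but finitely many directions.
So $m$ is the generic ramification index of $\varphi_*$. This is the inseparable degree of $\varphi_*$, which divides every
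ramification index.

For the last assertion, expand $\varphi(a+w) - \varphi(a) = \sum_{k \ge 1} u_kw^k$ on $|w| < r$. Then $m$ is the least index
maximizing $|u_k|r^k$. Since $m \le d$, the hypothesis on $\tk$ gives $|m| = 1$, so $m$ is also the least index maximizing
$|ku_k|r^k$. Thus $\varphi'$ has $m-1$ zeros in $D(a,r)^-$. As $W_1$ has none there, $m = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ExactThm}]
Let $\Sigma = \bigcup_{\beta \in S} [\beta,\zeta_G]$. The components of $\BP \setminus \Sigma$ are balls as in
Lemma \ref{GenericLemma}, so every $\xi_i$ lies in $\Sigma$.

First let $\alpha \in \PP^1(K) \setminus S$. The path from $\zeta_G$ to $\alpha$ leaves $\Sigma$ at a type II point
$x_T = \alpha \vee_G \beta$, with $\beta \in S$. For $t < T$ the paths to $\alpha$ and $\beta$ agree, so $m_t\lambda(x_t) \le L_\beta$.
The ball $\cB_T$ avoids $S$, so $n_t = 0$ for $t \ge T$. For these $t$, Lemma \ref{RayLemma} shows that $s_t = 0$,
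that $m_t$ is nonincreasing, and that $\ell'(t) = m_t \ge 1$. Hence $\lambda(x_t) = e^{t-\ell(t)}$ is nonincreasing as well.
If $\vv_\beta \in T_{x_T}$ is the direction of $\beta$, Lemma \ref{GenericLemma} gives
\[
m_t\lambda(x_t) \ \le \ m_T\lambda(x_T) \ \le \ m(x_T,\vv_\beta)\lambda(x_T) \ \le \ L_\beta \qquad (t \ge T) \ .
\]
Thus $L_\alpha \le L_\beta$, and Lemma \ref{LocalLemma} yields $\LB(\varphi) = \max_{\beta \in S} L_\beta$.

Now let $\alpha \in S$. It remains to prove that $L_\alpha \le \max_{x \in V} \mu(x)\lambda(x)$, since the right side is at most
$\LB(\varphi)$. Let $0 = t_0 < \cdots < t_N$ be the parameters with $x_t \in V$, and put $t_{N+1} = \infty$.
Since $\xi_i \in \Sigma$, the point $\xi_i \vee_G \alpha$ is either $\xi_i$ or the join of two distinct points of $S$.
In both cases it belongs to $V$. Therefore $n_t$ is constant on each interval $[t_j,t_{j+1})$.

By the last assertion of Lemma \ref{RayLemma}, $\ell'$ is nonincreasing on such an interval, and its values are nonzero
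integers. Consequently
\[
m_t\lambda(x_t) \ = \ |\ell'(t)| \, e^{t-\ell(t)}
\]
is nonincreasing as long as $\ell' \ge 1$, and nondecreasing once $\ell' \le -1$. For $j < N$, it is thus bounded on
$[t_j,t_{j+1})$ by the larger of its value at $t_j$ and its left limit at $t_{j+1}$. For $j = N$ we have $n_t = 0$ and
$\ell' \ge 1$, so it is bounded by its value at $t_N$. Each of these bounds has the form $m(x,\vv)\lambda(x)$ with $x \in V$.
\end{proof}

\section{Extremal Examples}

The following examples complete the proofs of Theorems \ref{ResThm} and \ref{GeomThm}.
Recall that $|K^\times|$ is divisible.

\medskip
\noindent{\bf Example 1.} (Equality in \eqref{GeomBound}.) These are variants of the functions in (\cite{RW}, \S6).
Given $d \ge 2$ and $G_0, B_0 \in |K^\times| \cap (0,1]$, choose $c,u \in K$ with $|c| = 1/G_0$ and $|u| = B_0$, and put
\[
\varphi_k(z) = \frac{cz^k}{(z-u)^d} \quad (1 \le k \le d-1) \ , \qquad \varphi_d(z) = \frac{cz^d}{(z-u)^{d-1}} \ .
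\]
For each $k \le d$, the function $\varphi_k/c$ has nonconstant reduction. So $\varphi_k(\zeta_G) = \zeta_{0,|c|}$ and $\GIR(\varphi_k) = G_0$.

The function $\varphi_k(uz)$ is a constant multiple of a map with good reduction. Hence $P = \zeta_{0,B_0}$ is the only preimage
of $\varphi_k(P)$, and a ball which does not contain $P$ has surplus multiplicity $0$. This gives $B_0(\varphi_k) \ge B_0$.
At $P$, the direction of $\infty$ has multiplicity $\max(d-k,1) < d$. So every point has a preimage in $\cD(0,B_0)$,
and $B_0(\varphi_k) = B_0$.

For $0 < r \le B_0$, the direction of $0$ at $\zeta_{0,r}$ has multiplicity $k$. If $k \le d-1$, then
$\varphi_k(\zeta_{0,r}) = \zeta_{0,\,r^k/(G_0B_0^d)}$. Taking $r = (G_0B_0^d)^{1/k} \le B_0$ in Lemma \ref{LocalLemma} gives
\[
\LB(\varphi_k) \ \ge \ \frac{k}{(G_0B_0^d)^{1/k}} \ .
\]
The cases $k = 1$ and $k = d-1$ are the first two terms of \eqref{GeomBound}.

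Similarly $\varphi_d(\zeta_{0,r}) = \zeta_{0,\,r^d/(G_0B_0^{d-1})}$ for $r \le B_0$. If $G_0 \le B_0$, take
$r = (G_0B_0^{d-1})^{1/d}$, which lies in $[G_0,B_0]$; then $\LB(\varphi_d) \ge d/r$. If $G_0 > B_0$, take $r = B_0$; then
$\lambda(\zeta_{0,r}) = 1/G_0$, and $\LB(\varphi_d) \ge d/G_0$. In both cases we obtain the third term of \eqref{GeomBound}.
So equality holds in \eqref{GeomBound} for one of $\varphi_1$, $\varphi_{d-1}$, $\varphi_d$.

\medskip
\noindent{\bf Remark.} Example 2 of (\cite{RW}, \S6) states the lower bound $d/(G_0B_0^{d-1})^{1/d}$ without restriction.
The computation there uses $(G_0B_0^{d-1})^{1/d} \le B_0$, so it applies only when $G_0 \le B_0$.

\medskip
\noindent{\bf Example 2.} (Equality on the right in \eqref{ResBound}.) Let $R \in |K^\times| \cap (0,1]$.
If $|u| = R^{1/d}$, then $\varphi(z) = z/(z-u)^d$ has $|\Res(\varphi)| = R$ by \eqref{ResFormula}, and $\LB(\varphi) \ge 1/R$ by Example 1.

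If $|u| = R^{1/d^2}$, then for $\varphi(z) = (z/u)^d$ every $\xi_i$ equals $\zeta_{0,|u|}$. So $|\Res(\varphi)| = R$ by
Proposition \ref{ResProp}, and $\LB(\varphi) \ge \mu(\xi_1)\lambda(\xi_1) = d/R^{1/d^2}$.
One of these two functions attains the upper bound. The second also gives equality throughout \eqref{ClusterBound}.

\medskip
\noindent{\bf Example 3.} (Optimality on the left in \eqref{ResBound}.) Let $d \ge 2$. Fix distinct $z_1, \ldots, z_d \in \tk$, and
consider $\theta(z) = \sum_i y_i/(z-z_i)$, with $y \in \tk^d$. A finite point $z$ other than the $z_i$ has ramification index at
least $3$ only if
\[
\sum_i \frac{y_i}{(z-z_i)^2} \ = \ \sum_i \frac{y_i}{(z-z_i)^3} \ = \ 0 \ .
\]
For each $z$ these are two independent linear conditions on $y$, so the $y$ which satisfy them for some $z$ lie in a
proper subvariety. Choose $y$ outside it, with all $y_i \ne 0$ and $\sum y_i \ne 0$. Then $1/\theta$ has degree $d$, has simple
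zeros at the $z_i$, and has no ramification index greater than $2$.

Lift $1/\theta$ to a function $\psi \in K(z)$ of degree $d$ with good reduction, and let $\alpha_1, \ldots, \alpha_d \in \cO$ be its
zeros. The only preimage of $\zeta_G$ under $\psi$ is $\zeta_G$, so all directions at $\zeta_G$ have surplus multiplicity $0$.
By (M3), $\psi$ has $\mu \le 2$ everywhere, and $\psi^{-1}(\cD(0,1)^-)$ is the union of the discs $\cD(\alpha_i,1)^-$,
on which the local degree is $1$. By Lemma \ref{RayLemma}(a), $\rho(\zeta_G,\psi(x)) \ge \rho(\zeta_G,x)$ for $x$ of type II or III.

Take $u,c \in \cO \setminus \{0\}$, and put $\varphi(z) = \psi(z/u)/c$. Then $\xi_i = \zeta_{u\alpha_i,|uc|}$, and
Proposition \ref{ResProp} gives $|\Res(\varphi)| = |u|^{d^2}|c|^d$. We claim that
\begin{equation} \label{ExBound}
\LB(\varphi) \ \le \ \frac{1}{|u|} \max\Big(\frac{1}{|c|} \, , \ 2|c| \Big) \ .
\end{equation}
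If $\mu(x) = 1$, then $\lambda(x) \le 1/|uc|$ by Proposition \ref{ClusterProp}. Otherwise $\mu(x) = 2$, and then
$\varphi(x) \notin \cD(0,1/|c|)^-$. Put $P = \zeta_{0,|u|}$. The path from $\zeta_G$ to $\varphi(x)$ passes through
$\varphi(P) = \zeta_{0,1/|c|}$, so
\[
\rho(\zeta_G,\varphi(x)) \ \ge \ \log(1/|c|) + \rho(P,x) \ .
\]
Since $\rho(\zeta_G,x) \le \log(1/|u|) + \rho(P,x)$, we get $\lambda(x) \le |c|/|u|$. Now \eqref{ExBound} follows from
Lemma \ref{LocalLemma}.

Let $R \in |K^\times| \cap (0,1]$. If $R \ge 2^{-d/2}$, take $|u| = 1$ and $|c| = R^{1/d}$. Then $|\Res(\varphi)| = R$, and
\eqref{ExBound} gives $\LB(\varphi) \le 2R^{1/d}$. If $R < 2^{-d/2}$, let $|c|$ tend to $1/\sqrt2$ in $|K^\times|$, and take
$|u| = (R/|c|^d)^{1/d^2}$, which is eventually less than $1$. Again $|\Res(\varphi)| = R$, and the right side of
\eqref{ExBound} tends to $2^{(d-1)/(2d)}R^{-1/d^2}$. In both cases the left side of \eqref{ResBound} is the infimum.

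\begin{thebibliography}{9}

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential Theory and Dynamics on the Berkovich Projective Line},
Math. Surveys and Monographs 159, Amer. Math. Soc., Providence, 2010.

\bibitem{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity},
Math. Ann. 326 (2003), 43--73.

\bibitem{Fab} X. Faber, \emph{Topology and geometry of the Berkovich ramification locus for rational functions, I},
Manuscripta Math. 142 (2013), 439--474; arXiv:1102.1432.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la
droite projective}, Math. Ann. 335 (2006), 311--361.

\bibitem{KS} S. Kawaguchi and J. H. Silverman, \emph{Nonarchimedean Green functions and dynamics on projective space},
Math. Z. 262 (2009), 173--197; arXiv:0706.2169.

\bibitem{Oku} Y. Okuyama, \emph{Geometric formulas on Rumely's weight function and crucial measure in non-archimedean
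dynamics}, Math. Ann. 376 (2020), 913--956; arXiv:1612.04441.

\bibitem{RL} J. Rivera-Letelier, \emph{Espace hyperbolique $p$-adique et dynamique des fonctions rationnelles},
Compositio Math. 138 (2003), 199--231.

\bibitem{RW} R. Rumely and S. Winburn, \emph{The Lipschitz constant of a nonarchimedean rational function},
arXiv:1512.01136 (2015).

\end{thebibliography}

\end{document}
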